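\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{condition}{Condition}
\renewcommand{\labelenumi}{{\rm(\arabic{enumi})}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\Fr}{\mathcal{F}}
\newcommand{\Ideal}{\mathcal{I}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\Mon}{\mathcal{M}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Galg}{k\Fr}
\newcommand{\Qalg}{k\Fr/\Ideal}
\newcommand{\Dp}{\mathrm{Dp}}
\newcommand{\Ft}{\mathrm{F}}
\newcommand{\Low}{\mathrm{L}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\DSpace}[1]{\langle{#1}\rangle_d}
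\newcommand{\mincov}{\mathsf{MinCov}}
\newcommand{\nvirt}{\mathsf{NVirt}}

\title{Small Cancellation Rings:\\ a Short Proof of the Structure Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Atkarskaya, Kanel-Belov, Plotkin and Rips defined small cancellation rings by three axioms on the relations. They proved that such a ring is non-trivial, carries a filtration compatible with the relations, and has an explicit linear basis, a Gr\"obner basis and a greedy algorithm. The published proof takes more than two hundred pages. We give a short self-contained proof from the same axioms. It rests on one notion, the core of a factor in a shortest factorization of a monomial, and on a diamond argument.

\medskip
\noindent{\bf R\'esum\'e.}
Nous donnons une d\'emonstration courte et autonome du th\'eor\`eme de structure des anneaux \`a petite simplification, d\^u \`a Atkarskaya, Kanel-Belov, Plotkin et Rips. Elle repose sur les factorisations minimales des mon\^omes et sur un argument de confluence.
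\end{abstract}

\section{Introduction}

The basic facts about small cancellation groups have short proofs \cite{LS}. Their analogues for rings, announced in \cite{AKPR2} and established in \cite{AKPR1}, have so far required a very long analysis. This note looks for a short answer to the question:

\medskip
\centerline{\it ``why does a small cancellation ring have no unexpected linear dependencies?''}
\medskip

\noindent
The answer is that monomials can be given coordinates so that, up to lower terms, each relation acts on a single coordinate.

\subsection{Motivation, aims, results}

Small cancellation rings are intended as the first step of an iterated theory that would produce rings with exotic properties. A first step that is to be repeated should be easy to handle. Our aim is therefore a direct proof of the main result of \cite{AKPR2}, under its original hypotheses. For a $C(\tau)$-small cancellation ring with $\tau\ge10$ we prove the following.

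\begin{itemize}
\item The ring is non-trivial (Corollary~\ref{nontrivial}).
\item The filtration by the $f$-characteristic agrees with the relations (Theorem~\ref{filtration}).
\item As a vector space the ring is a direct sum of explicit tensor products, and bases of the summands lift to a basis of the ring (Theorem~\ref{basis}).
\item The ideal of relations has a Gr\"obner basis, and a greedy algorithm recognizes its elements (Theorem~\ref{greedy}).
\end{itemize}

The difficulty is that rewriting one part of a monomial moves the ends of the neighbouring parts. We therefore keep track only of what is common to the $i$-th factors of \emph{all} shortest factorizations of the monomial into subwords of relations. We call this the $i$-th \emph{core}. A core cannot grow when another factor is rewritten and the number of factors is preserved, and the reason takes one line. This observation replaces the classification of the possible arrangements of subwords in \cite{AKPR1}.

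The proof proper occupies Subsections~\ref{axioms}--\ref{dependencies} and ends with Theorem~\ref{main}. It works for $\tau\ge6$, makes no use of virtual members of the chart, and already gives non-triviality, a monomial basis and a Gr\"obner basis. The remaining subsections translate it into the language of \cite{AKPR2}.

Two conventions should be pointed out. Virtual members are described in \cite{AKPR2} in words; Definition~\ref{virtual} is the precise form of that description used here. The order and the additive closure in the greedy algorithm are not specified in \cite{AKPR2}. We construct our own, with the properties stated there, and do not claim that they coincide with those of \cite{AKPR1}.

\subsection{Earlier work, background}

The axioms and the structure theorem are due to Atkarskaya, Kanel-Belov, Plotkin and Rips \cite{AKPR1,AKPR2}, who first treated a special case in \cite{AKPR}. We know of no other proof. Several ideas below are theirs: to count the subwords needed to cover a monomial, to use the Isolation Axiom for passing to tensor products, and to view the key step as a diamond condition. The proof of our Main Lemma follows the pattern of Bergman's Diamond Lemma \cite{Be}. Atkarskaya \cite{At} extracts a monomial basis from the structure theorem and groups relations by their common long monomials, as we do in Lemma~\ref{linked}. For groups, word length with respect to all subwords of relators was used by Gruber and Sisto \cite{GS}. No result of these papers is used in our proofs.

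\subsection{Small cancellation axioms, first consequences}\label{axioms}

Let $k$ be a field and $\Fr$ a free group. \emph{Letters} are the free generators and their inverses, \emph{monomials} are reduced words, and \emph{polynomials} are elements of $\Galg$. A product of monomials is \emph{reduced} if nothing cancels in it. Fix a set $\Rel$ of non-zero polynomials, called \emph{relations}, and let $\Ideal$ be the ideal they generate. The set $\Mon$ consists of $1$ and the monomials of the relations. Monomials of one relation are \emph{incident}. A \emph{maximal occurrence} in a monomial is an occurrence of a non-empty element of $\Mon$ that lies in no larger one.

\begin{condition}[Compatibility Axiom]\label{comp}
Non-zero scalar multiples of relations are relations. If $x$ is a letter and some monomial of $p\in\Rel$ begins (ends) with $x^{-1}$, then $xp\in\Rel$ (respectively, $px\in\Rel$).
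\end{condition}

A monomial $c\in\Mon$ is a \emph{small piece} if $c=1$, or if there are reduced products $sct,\,s'ct'\in\Mon$ and a relation $p$ containing $sct$ such that $s's^{-1}p\notin\Rel$ or $pt^{-1}t'\notin\Rel$. Both $\Mon$ and the set of small pieces are closed under taking subwords. The \emph{measure} $\Lambda(u)$ of $u\in\Mon$ is the least number of small pieces with product $u$, or $\infty$ if there is no such product. It is subadditive and does not increase on passing to subwords. A \emph{chain} is a sequence of elements of $\Mon$ of measure at least $\tau-2$ in which consecutive terms are incident.

\begin{condition}[Small Cancellation Axiom]\label{sc}
Each non-zero linear combination of relations contains a monomial of measure at least $\tau+1$.
\end{condition}

\begin{condition}[Isolation Axiom, left-sided]\label{iso}
Let $m\ne m'$ be joined by a chain, and let $c\in\Mon$ have measure at least $\tau-2$. Suppose that $cm$ and $cm'$ are reduced, do not belong to $\Mon$, and contain $m$ and $m'$ as maximal occurrences. Let $ct$ and $ct'$ be their maximal occurrences containing the prefix $c$. Suppose also that there are small pieces $l,l'$ for which $lc,l'c\in\Mon$ are reduced and $lct$, $l'ct'$ are joined by a chain. Then $t^{-1}m\ne t'^{-1}m'$.
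\end{condition}

We call $\Qalg$ a \emph{$C(\tau)$-small cancellation ring} if Conditions~\ref{comp} and~\ref{sc} hold together with Condition~\ref{iso} or its mirror image. We assume this throughout, with $\tau\ge6$ until further notice.

A maximal occurrence of measure at least $\tau$ is a \emph{member} (of the chart). Let $a$ be a maximal occurrence in $U=LaR$ and $p$ a relation containing $a$. Then $LpR$ is a \emph{layout} at $a$, and the passage from $U$ to $La'R$, where $a'$ is a monomial of $p$, is a \emph{replacement} of $a$. We say that a relation $p$ \emph{fits} a pair $(L,R)$ if $xp\notin\Rel$ for the last letter $x$ of $L$ and $py\notin\Rel$ for the first letter $y$ of $R$. An empty word imposes no condition.

\begin{lemma}\label{glue}
\leavevmode
\begin{enumerate}
\item Suppose $c\in\Mon$ is not a small piece and $sct,\,s'ct'\in\Mon$ are reduced. If $p\in\Rel$ contains $sct$, then $s's^{-1}pt^{-1}t'\in\Rel$. Each occurrence of $c$ lies in a unique maximal occurrence. So an occurrence of an element of $\Mon$ that does not lie in a maximal occurrence $a$ meets $a$ in a small piece.
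\item If $LpR$ is a layout, then $p$ fits $(L,R)$. If $p$ fits $(L,R)$ and $a\ne1$ is a monomial of $p$, then $LaR$ is reduced, and $a$ is either a small piece or a maximal occurrence in it.
\item Every polynomial $ApB$ with $A,B\in\Fr$, $p\in\Rel$ is a layout at a member.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the definition of a small piece, $s's^{-1}p$ is a relation. It contains $s'ct$, so the definition applies again on the right. Since $s'ct\in\Mon$, the union of two occurrences sharing $c$ belongs to $\Mon$.

(2) If $p$ contains $a$ and $xp\in\Rel$, then $xa\in\Mon$, which gives the first claim. For the second, cancellation is excluded by Condition~\ref{comp} and an extension of $a$ by~(1).

(3) Write $ApB=LqR$ with $q\in\Rel$ and with the total length of $L$ and $R$ minimal. Then $q$ fits $(L,R)$. Apply (2) to a monomial of $q$ of measure at least $\tau+1$.
\end{proof}

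\subsection{Towards a filtration on $\Galg$: cores, replacements and the height of a monomial}\label{cores}

A \emph{block} is an element of $\Mon$ or a letter; letters outside $\Mon$ are given measure $1$. Let $\ell(U)$ be the least $n$ such that $U=u_1\cdots u_n$ with blocks $u_i$. Such a factorization is \emph{minimal}; it need not be reduced. Free cancellation leaves a subword of each factor, so every minimal factorization shrinks to a reduced one. Hence $\ell$ does not increase on passing to subwords.

Let $n=\ell(U)$ and $1\le i\le n$. Let $P_i$ be the longest prefix of $U$ with $\ell(P_i)\le i-1$, and $Q_i$ the longest suffix with $\ell(Q_i)\le n-i$. They do not cover $U$, since otherwise $\ell(U)<n$. Thus
$$U=P_i\,c_i\,Q_i,\qquad c_i\ne1 .$$
We call $c_i=c_i(U)$ the \emph{core} at \emph{place} $i$.

\begin{lemma}\label{core}
\leavevmode
\begin{enumerate}
\item In any minimal factorization, $u_i$ is a reduced product $sc_it$ with $u_1\cdots u_{i-1}s=P_i$ and $tu_{i+1}\cdots u_n=Q_i$. Some reduced minimal factorization has $u_i=c_i$.
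\item Let $a$ be a maximal occurrence in $U=LaR$ with $\Lambda(a)\ge3$, and put $i=\ell(L)+1$. Then $\ell(U)=\ell(L)+1+\ell(R)$. In any reduced minimal factorization, $u_i$ is the only factor lying in $a$. Moreover, $a=sc_it$ with small pieces $s,t$, and $aR=Q_{i-1}$ if $i>1$, and $La=P_{i+1}$ if $i<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a reduced factorization this follows from the maximality of $P_i$ and $Q_i$. In general, apply this to the reduced factorization left after cancellation. Now $c_i$ is a block, and minimal factorizations of $P_i$ and $Q_i$ complete it to one of $U$.

(2) At most two factors meet $a$ without lying in it, and they meet it in small pieces. Hence some factor $u_j$ lies in $a$. It is unique, since two consecutive factors inside $a$ could be merged. So $a=su_jt$ with small pieces $s,t$. We have $\ell(L)\le j-1$ and $\ell(R)\le n-j$. Both are equalities because $n\le\ell(L)+1+\ell(R)$, and so $j=i$. Choosing $u_i=c_i$ gives $a=sc_it$. Choosing $u_{i+1}=c_{i+1}$ shows that $P_{i+1}=u_1\cdots u_i$ ends within $a$. As $\ell(La)\le i$, we get $P_{i+1}=La$. The claim about $Q_{i-1}$ is symmetric.
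\end{proof}

In the situation of (2) we say that $a$ \emph{stands at} place $i$; it is then the $i$-th factor of a reduced minimal factorization. Place $i$ is \emph{long} if $\Lambda(c_i)\ge\tau-2$. Exactly one maximal occurrence stands at each long place, and every member stands at a long place.

\begin{defin}
The \emph{height} of $U$ is $h(U)=(\ell(U),\ \text{number of long places of }U)$. Heights are compared lexicographically.
\end{defin}

Given a minimal factorization $U=u_1\cdots u_n$, write $U[y_i]$ for the product with $u_i$ changed to $y_i$. Define $U[y_i,y_j]$ likewise, and allow the $y$'s to be polynomials. If $\Lambda(c_i)\ge2$ and $y_i$ is incident to $u_i$, the passage to $U[y_i]$ is a \emph{replacement at place $i$}.

\emph{The choice of the factorization does not matter.} Indeed, let $v_1\cdots v_n$ be another one and put $g_j=(u_1\cdots u_j)^{-1}v_1\cdots v_j$, so that $v_j=g_{j-1}^{-1}u_jg_j$. If $u_i=sc_it$ and $v_i=s'c_it'$ as in Lemma~\ref{core}(1), then $g_{i-1}^{-1}=s's^{-1}$ and $g_i=t^{-1}t'$. By Lemma~\ref{glue}(1), the map $p\mapsto g_{i-1}^{-1}pg_i$ takes the relations containing $u_i$ bijectively to those containing $v_i$. The $g_j$ telescope, so substituting corresponding relations or monomials, at one place or at several, gives the same result. In particular, a replacement at place $i$ is the same as a replacement of the maximal occurrence standing there, when there is one.

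\begin{lemma}\label{replace}
Let $U'$ be obtained from $U$ by a replacement at place $i$.
\begin{enumerate}
\item We have $\ell(U')\le\ell(U)$. If equality holds, then $c_j(U')$ is a subword of $c_j(U)$ for all $j\ne i$.
\item If $i$ is long, then $h(U')\le h(U)$. Equality holds exactly when $\ell(U')=\ell(U)$ and $i$ is long in $U'$. We then call the replacement \emph{level}.
\item The reverse of a level replacement is level. A level replacement preserves $P_j,c_j$ for $j<i$ and $c_j,Q_j$ for $j>i$. If $a$ stands at place $i$ in $U=LaR$, then $U'=La'R$, where $a'$ is incident to $a$ and stands at place $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of factors is unchanged, so $\ell(U')\le\ell(U)$. Perform the replacement in a factorization with $u_j=c_j(U)$. If the new factorization is minimal, then $u_j$ contains $c_j(U')$. This proves (1), and shows that no new long places appear.

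If $\ell(U')=\ell(U)$ and $i$ is long in $U'$, the same applies to the reverse replacement. So $c_j(U')=c_j(U)=u_j$ for $j\ne i$, and (2) follows. By Lemma~\ref{core}(1) we then have $P_j=u_1\cdots u_{j-1}$ in both monomials if $j<i$, and $Q_j=u_{j+1}\cdots u_n$ in both if $j>i$. For the last claim take $u_i=a$. Then $a'$ contains the core $c_i(U')$, so it is a maximal occurrence by Lemma~\ref{glue}(2).
\end{proof}

The next lemma is all we need to know about the interaction of two replacements.

\begin{lemma}\label{square}
Let $i\ne j$ be long places of $U=u_1\cdots u_n$, and let $y_i,y_j$ be incident to $u_i,u_j$ respectively. If $h(U[y_i])<h(U)$, then $h(U[y_i,y_j])<h(U)$.
\end{lemma}

\begin{proof}
We may assume that the factorization is reduced and $u_i$ is a maximal occurrence. Put $U'=U[y_i]$ and $U''=U[y_i,y_j]$. There is nothing to prove unless $\ell(U'')=n$. In that case $y_i\ne1$, so the product $U'$ is reduced. Let $b$ be the maximal occurrence in $U'$ containing $u_j$. The core at the place of $b$ has measure at least $\tau-4\ge2$, and by Lemma~\ref{glue}(1) the monomial $U''$ comes from $U'$ by a replacement at that place. Hence $\ell(U')=n$, and $b$ stands at place $j$.

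Since $h(U')<h(U)$, place $i$ is not long in $U'$. By Lemma~\ref{replace}(1), a long place of $U''$ other than $j$ is long in $U'$. It is therefore different from $i$ and long in $U$. So $U''$ has fewer long places than $U$.
\end{proof}

\subsection{Classes of monomials and dependencies}\label{dependencies}

Level replacements divide $\Fr$ into \emph{classes}. All monomials of a class have the same height and the same long places. For each class $\Cl$ fix a minimal factorization $u_1\cdots u_n$ of one of its elements. Let $X_i$ be the set of $i$-th factors obtained from it by sequences of level replacements at place $i$ alone. Thus $X_i=\{u_i\}$ if $i$ is not long.

\begin{proposition}\label{product}
Multiplication is a bijection $X_1\times\dots\times X_n\to\Cl$. If $U=x_1\cdots x_n$ with all $x_r\in X_r$, place $i$ is long, and $y_i\notin X_i$ is incident to $x_i$, then $h(U[y_i])<h(U)$.
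\end{proposition}

\begin{proof}
Suppose the replacements $x_i\mapsto y_i$ and $x_j\mapsto y_j$, $i\ne j$, are both level in a minimal factorization $U=x_1\cdots x_n$. Then $h(U[y_i,y_j])=h(U)$. Otherwise Lemma~\ref{square}, applied in $U[y_j]$ to $x_i\mapsto y_i$ and $y_j\mapsto x_j$, would give $h(U[y_i])<h(U)$. So level replacements at different places commute. By induction, the sets $X_i$ do not change when the initial factorization undergoes a level replacement. This proves everything except injectivity.

The statement is left-right symmetric, so we may assume Condition~\ref{iso}. Suppose that two different tuples have the same product $U=x_1\cdots x_n=y_1\cdots y_n$. Let $j$ be the last index with $x_j\ne y_j$. Then $j>1$; put $i=j-1$. Level replacements at place $j$, then at place $i$, then at places before $i$, give a cycle
$$U\ \longrightarrow\ V=U[y_j]\ \longrightarrow\ V_1=U[y_i,y_j]\ \longrightarrow\ U .$$
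By Lemma~\ref{replace}(3), $U=LmR$ and $V=Lm'R$, where $m\ne m'$ stand at place $j$ and are joined by a chain. The same lemma shows that $U,V,V_1$ have a common core $c$ at place $i$ and, with Lemma~\ref{core}(2), that
$$Q_i(V_1)=Q_i(U)=mR,\qquad Q_i(V)=m'R .$$
Hence $V_1\ne V$, and so place $i$ is long.

Let $lct$ and $l'ct'$ be the maximal occurrences standing at place $i$ in $V_1$ and $V$. Here $l,l'$ are small pieces. By Lemma~\ref{replace}(3) these occurrences are joined by a chain and are followed by the same suffix $T$. Thus $tT=mR$ and $t'T=m'R$, whence $t^{-1}m=t'^{-1}m'$.

The word $L$ ends with $c$, so $cm$ and $cm'$ are reduced, lie outside $\Mon$, and contain $m$ and $m'$ as maximal occurrences. Since $c$ is not a small piece, $ct$ and $ct'$ are maximal occurrences in them too. This contradicts Condition~\ref{iso}.
\end{proof}

From now on $U[\,\cdot\,]$ refers to the \emph{coordinates} $x_1,\dots,x_n$ of $U\in\Cl$ given by Proposition~\ref{product}. If $sc_it$ stands at a long place $i$ of $U$, put $\omega_i(U)=\Lambda(sc_i)$. The word $sc_i$ lies between the end of $P_{i-1}c_{i-1}$ (the beginning of $U$ if $i=1$) and the end of $P_ic_i$. So by Lemma~\ref{replace}(3), $\omega_i(U)$ depends only on $x_1,\dots,x_i$.

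\begin{defin}
Fix any well-orders on the set of classes and on $\Fr$. The order $<$ compares monomials first by height and then by class. Within a class, it finds the first place $i$ where the coordinates differ, and compares $\omega_i$ and then $x_i$.
\end{defin}

This is a well-order, and leading monomials are taken with respect to it. For a long place $i$ of $\Cl$, let $\Rel_i$ be the set of relations containing an element of $X_i$. A \emph{rule at place $i$} is a polynomial $U[w_i]$, where $U\in\Cl$ and $w_i$ is a non-zero linear combination of elements of $\Rel_i$. Rules lie in $\Ideal$. By Lemma~\ref{glue}(3), every $ApB$ with $A,B\in\Fr$, $p\in\Rel$ is a rule, so the rules span $\Ideal$.

\begin{lemma}\label{lead}
The leading monomial of a rule $U[w_i]$ is $U[y_i]$ for some $y_i\in X_i$, and a member stands at its place $i$. The element $y_i$ depends only on $w_i$ and $x_1,\dots,x_{i-1}$.
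\end{lemma}

\begin{proof}
Let $a$ stand at place $i$ in $U=LaR$. By Lemma~\ref{replace}(3), $L$ and $R$ are the same for all $U[x]$, $x\in X_i$. So for each $p\in\Rel_i$ the polynomial $U[p]$ is a layout $L\tilde pR$, and $U[w_i]=L\tilde wR$, where $\tilde w$ is a combination of relations fitting $(L,R)$. By Condition~\ref{sc}, $\tilde w$ contains a monomial $b$ with $\Lambda(b)\ge\tau+1$. By Lemmas~\ref{glue}(2) and~\ref{core}(2), $\ell(LbR)=n$ and $b$ stands at place $i$, which is long. Hence $LbR\in\Cl$ and $\omega_i(LbR)\ge\tau$.

The monomials $U[y]$ of the rule with $y\notin X_i$ have smaller height. So the leading monomial lies in $\Cl$ and also has $\omega_i\ge\tau$. The last claim follows from the definition of $<$.
\end{proof}

\begin{lemma}[\textbf{Main Lemma}]\label{mainlemma}
The leading monomial of any non-zero element of $\Ideal$ is the leading monomial of a rule.
\end{lemma}

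\begin{proof}
Let $E_U$ be the span of the rules whose leading monomials are less than $U$. We show that two monic rules with leading monomial $U=x_1\cdots x_n$ are congruent modulo $E_U$. By Lemma~\ref{lead} and the uniqueness of coordinates, they have the form $U[w_i]$ and $U[w'_j]$, say with $i\le j$. If $i=j$, their difference is zero or a rule with smaller leading monomial.

Let $i<j$, and write $w_i=x_i+\sum_y\alpha_yy$ and $w'_j=x_j+\sum_z\beta_zz$. Expanding $U[w_i,w'_j]$ in two ways gives
$$U[w_i]-U[w'_j]=\sum_y\alpha_y\,U[y,w'_j]-\sum_z\beta_z\,U[w_i,z].$$
Every term on the right lies in $E_U$.
\begin{itemize}
\item If $y\in X_i$, then $U[y,w'_j]$ is a rule. Its leading monomial has the same first $i$ coordinates as $U[y]$, and these already decide that $U[y]<U$.
\item If $z\in X_j$, then $U[w_i,z]$ is a rule. By Lemma~\ref{lead} its leading monomial is $U[z]<U$.
\item If $y\notin X_i$, then $U[y,w'_j]$ is a combination of polynomials $U[y,q]$ with $q\in\Rel_j$. Each of them has the form $AqB$ and so is a rule. Choose $x\in X_i$ incident to $y$, and $x'\in X_j$ occurring in $q$. The replacement $x\mapsto y$ lowers the height of $U[x,x']\in\Cl$. By Lemma~\ref{square}, all monomials of $U[y,q]$ have height less than $h(U)$. The case $z\notin X_j$ is the same.
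\end{itemize}

Now write a non-zero $g\in\Ideal$ as a combination of rules, with the largest of their leading monomials, $U$, as small as possible. Modulo $E_U$ we have $g\equiv\gamma e$ for one rule $e$ with leading monomial $U$. By minimality $\gamma\ne0$, so $U$ is the leading monomial of $g$.
\end{proof}

Call a monomial \emph{normal} if it is not the leading monomial of a rule. Let $\Rel^+\subseteq\Ideal$ be the smallest set containing $\Rel$ with the following property: if $p,q\in\Rel^+$ share a monomial of measure at least $\tau$, then the non-zero combinations of $p$ and $q$ in which it cancels belong to $\Rel^+$.

\begin{lemma}\label{linked}
If $U$ is not normal, then it is the leading monomial of a polynomial $LqR$ with $q\in\Rel^+$. This polynomial can be chosen to be a combination of layouts at members of monomials that are obtained from $U$ by successive replacements of members.
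\end{lemma}

\begin{proof}
As in Lemma~\ref{lead}, write a rule with leading monomial $U=LaR$ as a combination of layouts $Lp_1R,\dots,Lp_rR$ at its place $i$. Apply Gaussian elimination to this list: while two entries have the same leading monomial, cancel it in one of them, and discard zeros. All entries remain rules at place $i$. By Lemma~\ref{lead} each cancelled monomial is $LbR$ with $\Lambda(b)\ge\tau$, so the entries remain in $L\Rel^+R$. At the end the span is unchanged and the leading monomials are distinct. Hence some entry $LqR$ has leading monomial $U$.

By construction, $q$ is a combination of a family of the $p_s$ that is connected through shared monomials of measure at least $\tau$. One relation of the family contains the member $a$. Each shared monomial $b$ is a member in $LbR$ by Lemma~\ref{glue}(2). So all the monomials $LbR$ are reached from $U$ by replacing members.
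\end{proof}

\begin{theorem}\label{main}
Let $Y\subseteq\Galg$ be spanned by a set of monomials that is closed under replacements of members. Then $Y\cap\Ideal$ is spanned by the layouts at members of monomials of $Y$, and the normal monomials of $Y$ form a basis of $Y/(Y\cap\Ideal)$.
\end{theorem}

\begin{proof}
Let $D\subseteq Y\cap\Ideal$ be the span of these layouts. By Lemma~\ref{linked}, each non-normal monomial of $Y$ is the leading monomial of an element of $D$. Since $<$ is a well-order, the normal monomials of $Y$ span $Y$ modulo $D$. By the Main Lemma they are linearly independent modulo $\Ideal$. Both claims follow.
\end{proof}

\subsection{Virtual members of the chart. Grading on the ring}\label{grading}

By Lemma~\ref{replace}, Theorem~\ref{main} applies to every term of the filtration of $\Galg$ by height. We now check that it also applies to the filtration of \cite{AKPR2}. From here on $\tau\ge10$.

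Consider a replacement $U=LaR\mapsto U'=La'R$ with $a'\ne1$. Let $b\ne a$ be a maximal occurrence in $U$ with $\Lambda(b)\ge3$. The part of $b$ outside $a$ is not a small piece, so it lies in a unique maximal occurrence $b'$ in $U'$, the \emph{image} of $b$.

\begin{defin}\label{virtual}
The replacement is \emph{admissible} if $\Lambda(a)\ge\tau-2$ and these images do not cover $a'$. A maximal occurrence $b$ with $\Lambda(b)\ge\tau-2$ is a \emph{virtual member} if some sequence of admissible replacements, none of them applied to the current image of $b$, turns it into a member. The sequence may be empty.

Let $\nvirt(U)$ be the number of virtual members of $U$, and $\mincov(U)$ the least number of maximal occurrences covering all letters of $U$ that belong to $\Mon$. The \emph{$f$-characteristic} is $f(U)=(\mincov(U),\nvirt(U))$, compared lexicographically.
\end{defin}

Note that $\mincov(U)$ equals $\ell(U)$ minus the number of letters of $U$ outside $\Mon$.

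\begin{lemma}\label{step}
\leavevmode
\begin{enumerate}
\item If $\Lambda(a)\ge\tau-2$ and $\ell(U')=\ell(U)$, then the replacement is admissible.
\item After an admissible replacement, each maximal occurrence $m\ne a'$ in $U'$ with $\Lambda(m)\ge6$ is the image of some $b$ with $\Lambda(b)\ge\Lambda(m)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a reduced minimal factorization of $U$ with $a$ as a factor. Each $b$ as above contains a factor of its own, which lies in $b'$. Enlarge these factors to the images. If the images covered $a'$, we could omit $a'$ and cover $U'$ by $\ell(U)-1$ blocks.

(2) The intersection $m\cap a'$ is a small piece. So one of $m\cap L$ and $m\cap R$, say the first, has measure at least $3$. It lies in a maximal occurrence $b$ in $U$, whose image is $m$. By admissibility $m$ does not contain $a'$. Hence $m$ misses $R$, and $\Lambda(m)\le\Lambda(b)+1$.
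\end{proof}

\begin{lemma}\label{cumulative}
Let $b$ be a maximal occurrence with $\Lambda(b)\ge6$. If a sequence of admissible replacements of other occurrences turns $b$ into a member, then $b$ stands at a long place. In particular, $b$ is a virtual member.
\end{lemma}

\begin{proof}
Call two maximal occurrences \emph{neighbours} if they overlap or touch. A maximal occurrence lying between two neighbours is covered by them, so its measure is at most $2$. Hence each maximal occurrence has at most one neighbour of measure at least $3$ on each side.

In each monomial of the sequence we mark some maximal occurrences of measure at least $3$. For a maximal occurrence $m$, let $m^\circ$ be its part outside its marked neighbours, and put
$$\kappa(m)=\Lambda(m^\circ)+\text{number of marked neighbours of }m .$$
Then $\Lambda(m)\le\kappa(m)\le\Lambda(m)+2$. In the first monomial, mark all maximal occurrences of measure at least $6$. The following property then holds, and we shall maintain it:
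$$\Lambda(m^\circ)\ge4\ \text{ if $m$ is marked},\qquad \kappa(m)\le7\ \text{ if it is not}.\eqno(*)$$

Consider a step $LaR\mapsto La'R$. Since $\Lambda(a)\ge8$, the occurrence $a$ is marked. Mark the images of the other marked occurrences, and mark $a'$ if $\Lambda(a')\ge6$. Let $m\ne a$ have measure at least $3$. We claim that
$$(m')^\circ\supseteq m^\circ\quad\text{and}\quad\kappa(m')\le\kappa(m).$$

Say $m$ is to the left of $a$. Every occurrence has the same letters in $L$ as its image; for those to the right of $a$ there are none, by admissibility. So nothing changes for $m$ unless it is a neighbour of $a$. If it is, then nothing changes on its left side, $m^\circ$ ends where $L$ ends, and $m'$ extends beyond $L$ by a small piece. By admissibility, no image of an occurrence to the right of $a$ is a neighbour of $m'$. If $a'$ is marked, then $m^\circ$ and the number of marked neighbours stay the same. Otherwise $m^\circ$ gains a small piece and $m$ loses a marked neighbour. This proves the claim. With Lemma~\ref{step}(2) it gives $(*)$ for the new monomial.

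By the claim, $\tau\le\kappa(b)$ in the first monomial. Write $b=sc_it$ with small pieces $s,t$. By Lemma~\ref{core}(2), a marked neighbour of $b$ stands at place $i-1$ or $i+1$ and overlaps $b$ in exactly $s$ or $t$. Thus $\tau\le\kappa(b)\le\Lambda(c_i)+2$.
\end{proof}

\begin{proposition}\label{fchar}
Let $U'$ be obtained from $U$ by replacing a virtual member $a$ with $a'$. If $a'$ is a virtual member of $U'$, then the replacement is level and $f(U')=f(U)$. Otherwise $f(U')<f(U)$.
\end{proposition}

\begin{proof}
Let $U=LaR$. By Lemma~\ref{core}(2), $\mincov(U)=\mincov(L)+1+\mincov(R)$. So $\mincov$ drops if $a'=1$. If $a'\ne1$, the letters outside $\Mon$ are unaffected, and $\mincov$ changes as $\ell$ does. If $\ell$ drops, then $\Lambda(a')\le2$ by Lemmas~\ref{glue}(2) and~\ref{core}(2), and we are done.

Suppose $\ell(U')=\ell(U)$. By Lemma~\ref{step} the replacement is admissible, and each virtual member $m\ne a'$ of $U'$ is the image of some $b\ne a$ with $\Lambda(b)\ge6$. Our replacement, followed by a sequence that turns $m$ into a member, turns $b$ into a member. So $b$ is virtual by Lemma~\ref{cumulative}. Hence $\nvirt(U')\le\nvirt(U)$, strictly unless $a'$ is virtual. If $a'$ is virtual, the same argument applies in reverse, and the place is long in both monomials by Lemma~\ref{cumulative}.
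\end{proof}

The \emph{derived monomials} of $U$ are those obtained from it by successive replacements of virtual members. A subspace $Y$ is \emph{closed} if it is spanned by monomials and contains all their derived monomials. For such $Y$, let $\Dp(Y)$ be the span of the layouts at virtual members of its monomials.

Virtual members stand at different places, so $\nvirt\le\mincov$. List the pairs $(r,s)$ with $0\le s\le r$ in increasing order as $f_0,f_1,\dots$. Let $\Ft_n$ be the span of the monomials with $f\le f_n$, put $\Ft_{-1}=0$, and let $\Gr_n(\Qalg)=(\Ft_n+\Ideal)/(\Ft_{n-1}+\Ideal)$.

\begin{theorem}\label{filtration}
For every closed subspace $Y$ we have $Y\cap\Ideal=\Dp(Y)$. The spaces $\Ft_n$ are closed, and
$$\Ft_n\cap\Ideal=\Dp(\Ft_n),\qquad \Dp(\Ft_n)\cap\Ft_{n-1}=\Dp(\Ft_{n-1}),$$
$$\Gr_n(\Qalg)\cong\Ft_n/(\Dp(\Ft_n)+\Ft_{n-1}).$$
\end{theorem}

\begin{proof}
Members are virtual members, so Theorem~\ref{main} gives $Y\cap\Ideal\subseteq\Dp(Y)$. The opposite inclusion is clear. The spaces $\Ft_n$ are closed by Proposition~\ref{fchar}. The formulas follow, the last one because $\Ft_n\cap(\Ft_{n-1}+\Ideal)=\Ft_{n-1}+\Ft_n\cap\Ideal$.
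\end{proof}

\subsection{Non-triviality of $\Qalg$. Construction of a basis}

\begin{corollary}\label{nontrivial}
The normal monomials form a basis of $\Qalg$. Every monomial without members is normal. In particular, $\Qalg\ne0$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} to $Y=\Galg$ and use Lemma~\ref{lead}. The monomial $1$ has no members.
\end{proof}

Let $\DSpace U$ be the span of the derived monomials of $U$, and $\Low\DSpace U$ the span of those with $f<f(U)$. Both spaces are closed. Put
$$G(U)=\DSpace U/(\Dp\DSpace U+\Low\DSpace U).$$
Let $K(U)$ be the set of derived monomials with $f=f(U)$. By Proposition~\ref{fchar} these are the monomials reached from $U$ by exchanging virtual members for virtual members, and such steps are level and reversible. So $K(U)$ lies in the class $\Cl$ of $U$. The sets $K(U)$ partition $\Fr$ and correspond bijectively to the spaces $\DSpace U$.

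Let $i$ be a long place of $\Cl$. Two elements of $\Cl$ with the same $i$-th coordinate are connected by level replacements at other places. These are admissible by Lemma~\ref{step}(1), and they take the occurrence standing at place $i$ to the one standing there. So whether this occurrence is virtual depends only on the $i$-th coordinate. If it is, call the coordinate \emph{virtual}.

For each virtual coordinate $x_i$ of $U$, let $X_i'$ be the set of elements of $X_i$ joined to $x_i$ by a sequence of virtual elements in which consecutive terms are incident. Take the relations that meet $X'_i$ and erase their monomials outside $X'_i$. Let $D_i\subseteq kX'_i$ be the span of the resulting polynomials.

\begin{theorem}\label{basis}
Choose monomials $U_\lambda$ such that the $\DSpace{U_\lambda}$ are all the different spaces $\DSpace U$, each taken once. Then there are isomorphisms of vector spaces
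$$\Qalg\cong\bigoplus_\lambda G(U_\lambda),\qquad G(U)\cong\bigotimes_{x_i\ \mathrm{virtual}}kX'_i/D_i .$$
If a basis of each $G(U_\lambda)$ is lifted to $\DSpace{U_\lambda}$ in an arbitrary way, the cosets of all these lifts form a basis of $\Qalg$.
\end{theorem}

\begin{proof}
Apply Theorems~\ref{main} and~\ref{filtration} to $\DSpace U$ and $\Low\DSpace U$. They show that the normal monomials of $K(U)$ form a basis of $G(U)$. In the same way, the normal monomials with $f=f_n$ form a basis of $\Gr_n(\Qalg)$. Hence the natural map
$$\bigoplus_{f(U_\lambda)=f_n}G(U_\lambda)\longrightarrow\Gr_n(\Qalg)$$
is an isomorphism. By induction on $n$, lifts of bases of the graded components form a basis of $\Qalg$. This proves the first formula and the last statement.

By Propositions~\ref{product} and~\ref{fchar}, the virtual coordinates identify $K(U)$ with $\prod X'_i$. So they identify $\DSpace U/\Low\DSpace U$ with $\bigotimes kX'_i$. Layouts at virtual members of monomials of $\Low\DSpace U$ vanish in this quotient. A layout at place $i$ of a monomial of $K(U)$ loses exactly those terms whose $i$-th factor is outside $X'_i$. Thus $\Dp\DSpace U$ maps onto the sum over $i$ of the subspaces obtained by changing the factor $kX'_i$ to $D_i$. This gives the second formula.
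\end{proof}

\subsection{Algorithmic properties, examples}

Define a well-order $<_f$ by comparing monomials first by $f$ and then by $<$. One step of the \emph{greedy algorithm}, applied to a non-zero polynomial $g$, finds a polynomial $AqB$ with $A,B\in\Fr$, $q\in\Rel^+$ that has the same $<_f$-leading monomial as $g$. It then subtracts a multiple of $AqB$ to cancel this monomial. The algorithm stops at $0$ or when no step is possible. The set $\Rel$ is not assumed to be recursive, so, as in \cite{AKPR2}, the search for a step is left to an external source of knowledge.

\begin{theorem}\label{greedy}
The set $\Rel^+$ is a Gr\"obner basis of $\Ideal$ with respect to $<_f$. Every branch of the greedy algorithm terminates, and for $g\in\Galg$ the following are equivalent:
\begin{itemize}
\item some branch starting from $g$ ends at $0$;
\item $g\in\Ideal$;
\item every branch starting from $g$ ends at $0$.
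\end{itemize}
Thus the algorithm solves the membership problem for $\Ideal$.
\end{theorem}

\begin{proof}
Let $U$ be non-normal and take $LqR$ as in Lemma~\ref{linked}. Its other monomials are less than $U$ and are derived from $U$. By Proposition~\ref{fchar}, $U$ is also its $<_f$-leading monomial. It follows that, modulo $\Ideal$, every non-normal monomial is a combination of $<_f$-smaller normal ones. Normal monomials are independent modulo $\Ideal$, so the $<_f$-leading monomial of a non-zero element of $\Ideal$ is not normal. Hence a step is possible from every such element, which is the Gr\"obner property.

Each step lowers the leading monomial in a well-order and preserves the coset modulo $\Ideal$. So every branch terminates, and it terminates at $0$ exactly when $g\in\Ideal$.
\end{proof}

Since the axioms are unchanged, these theorems cover the examples named in \cite{AKPR2}. These are the group algebras of $C(m)$-groups with $m\ge22$, and the quotient of $\mathbb Z_2\Fr$ from \cite{AKPR} in which a binomial $1+w$ is made invertible.

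\end{document}
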